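\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def \d {\delta}
\def \D {\mathcal D}
\def \Fp {\mathbb F_p}
\def \ord {\operatorname{ord}}
\def \Frac {\operatorname{Frac}}
\def \trdeg {\operatorname{trdeg}}

\title[Finite-dimensional solutions in positive characteristic]{Finite-dimensional solutions of partial differential equations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
We prove that if a system of algebraic partial differential equations and inequations over a finitely generated field of positive characteristic has a solution in some differential field, then it has one in a finitely generated field. The corresponding statement in characteristic zero is false. It follows that constrained extensions of $\Fp$ are finitely generated as fields, for any number of commuting derivations, and that some differentially closed field of characteristic $p$ is a union of finitely generated differential subfields of finite transcendence degree. Reducing modulo $p$, we deduce that reduced, differentially finitely generated rings of any characteristic are residually finite, and that so are finitely generated groups of automorphisms of affine differential varieties.
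\end{abstract}

\tableofcontents

\section{Introduction}

Call a solution of a system of algebraic differential equations \emph{finite-dimensional} if it generates, together with all its derivatives, a field of finite transcendence degree over the field of coefficients. For one derivation in characteristic zero, every consistent system has a finite-dimensional solution. The same holds in characteristic $p>0$ for systems with a solution in a separable extension. This follows from Kolchin's theory of constrained specialisations \cite[\S III.10]{Kol73}, and it is reflected in the axioms for differentially closed fields found by Blum \cite{Blum68} and Wood \cite{Wood73}, which speak only of equations of finite order in one unknown.

\medskip

With several commuting derivations, Kolchin's theory still produces a solution whose entries are differentially algebraic. However, a differentially algebraic element may now have infinitely many algebraically independent derivatives. In characteristic zero this cannot be avoided: Johnson, Reinhart and Rubel \cite{JRR95} found consistent systems with no finite-dimensional solution. A standard example comes from the incomplete gamma function; see also \cite{CS07}. Thus every differentially closed field of characteristic zero with at least two derivations, in the sense of McGrail \cite{McG00}, contains infinite-dimensional elements.

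\medskip

In characteristic $p$, the model companion for fields with $m$ commuting derivations was constructed by Pierce \cite{Pie14}; see also \cite{DLS25}. Trushin \cite{Tru09} proved a Nullstellensatz in which the solutions are taken in rings of Hurwitz series. These results give existence of solutions, but we know of no earlier work deciding whether a finite-dimensional one can always be found in characteristic $p$. We show that it can, as long as the field of coefficients is finite over its constants.

\medskip

\noindent {\bf Theorem A.} {\it Let $K$ be a differential field of characteristic $p>0$ which has finite degree over its field of constants. Let $R$ be a differentially finitely generated $K$-algebra which is a domain, with $\Frac R$ separable over $K$. Then, for every finitely generated $K$-subalgebra $A$ of $R$, there are a differential field $L$, separable and finitely generated as a field over $K$, and a differential $K$-homomorphism $R\to L$ which is injective on $A$.}

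\medskip

So a solution can be replaced by a finite-dimensional one without creating any new algebraic relation among a prescribed finite set of its derivatives. For two or more derivations, the hypothesis on $K$ cannot be omitted (Remark~\ref{needed}). It is satisfied by every finitely generated field, and for such fields we can also dispense with separability.

\medskip

\noindent {\bf Theorem B.} {\it Let $K$ be a differential field of characteristic $p>0$ which is finitely generated as a field. If a finite system of differential equations and inequations over $K$ has a solution in a differential field extension of $K$, then it has a solution in one which is finitely generated as a field. Consequently, there is an existentially closed differential field of characteristic $p$ which is the union of a chain of differential subfields, each finitely generated as a field.}

\medskip

Although Theorem A fails in characteristic zero, it has consequences there. The first part of the next theorem is a differential version of the residual finiteness of finitely generated commutative rings. The second is a differential version of a theorem of Bass and Lubotzky \cite{BL83} on automorphisms of schemes of finite type.

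\medskip

\noindent {\bf Theorem C.} {\it The following hold in every characteristic.}
\begin{itemize}
\item [(i)] {\it Let $R$ be a reduced differential ring which is differentially finitely generated over $\mathbb Z$. For each nonzero $g\in R$ there is a differential homomorphism from $R$ to a nonzero finite differential ring which sends $g$ to a unit.}
\item [(ii)] {\it Let $K$ be any differential field and $R$ a reduced, differentially finitely generated $K$-algebra. Every finitely generated group of differential $K$-automorphisms of $R$ is residually finite.}
\end{itemize}

\medskip

The proof of Theorem A has two steps. In Section~\ref{presentation} we show that, after adjoining finitely many $p$-th powers and choosing a sufficiently general derivation $\d$, the ring $R$ becomes a polynomial ring in chains $z,\d z,\d^2z,\dots$ over a finitely generated algebra. In Section~\ref{periodic} we close up all the chains at once, by imposing a relation
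$$\d^{p^k}=\gamma_0\d+\gamma_1\d^p+\cdots+\gamma_{k-1}\d^{p^{k-1}}$$
whose coefficients are new constants. Both sides are derivations, so beyond the chains the relation needs to be checked on only finitely many elements, and there it is a system of linear equations in the $\gamma_j$. After $m$ rounds only finitely many derivatives remain. Theorem B is proved in Section~\ref{closed} and Theorem C in Section~\ref{residual}.

\medskip

Some of the tools are classical. General linear changes of the derivations are used in \cite[\S II.13]{Kol73}. The proof of Lemma~\ref{chains} is the usual argument for reverse lexicographic orders, as in Bayer and Stillman \cite{BS87}. Linear relations among the $p$-th powers of a derivation go back to Jacobson \cite{Jac37}. Lemma~\ref{modp} rests on the reduction process of Ritt and Kolchin.

\

\noindent {\bf Conventions.} Rings are commutative with $1$, apart from the ring of operators in Remark~\ref{needed}. A differential ring carries $m\geq 1$ commuting derivations $\d_1,\dots,\d_m$. A constant is an element killed by all of them, and $C_K$ is the field of constants of $K$. ``Finitely generated'' refers to the algebraic operations alone unless we add ``differentially''.

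\section{Preliminaries}

\subsection{Algebraic preliminaries} For a field extension $F/K$, we write $\Omega_{F/K}$ for the $F$-vector space of K\"ahler differentials. We use the following standard facts.

\begin{fact}\cite[\S 26]{Mat86}\label{differentials}
Let $F/K$ be a field extension and $u,v_1,\dots,v_r\in F$.
\begin{enumerate}
\item In characteristic $p>0$, the differential $du$ lies in the span of $dv_1,\dots,dv_r$ if and only if $u\in K[F^p][v_1,\dots,v_r]$.
\item In characteristic zero, $du$ lies in the span of $dv_1,\dots,dv_r$ if and only if $u$ is algebraic over $K(v_1,\dots,v_r)$.
\item If $F/K$ is separable, then elements of $F$ with linearly independent differentials are algebraically independent over $K$.
\end{enumerate}
\end{fact}

\begin{fact}\label{spread}
Let $B$ be a finitely generated ring which is a domain of characteristic zero. There is a nonzero $h\in B$ such that $B[1/h]/(p)$ is nonzero and reduced for all but finitely many primes $p$.
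\end{fact}

Indeed, by generic smoothness we can choose $h$ so that $B[1/h]$ is smooth over $\mathbb Z$. The image of its spectrum in $\operatorname{Spec}\mathbb Z$ is then open and nonempty.

\subsection{Differential algebraic preliminaries}\label{diffprelim} Recall that derivations extend uniquely to localisations, and that in characteristic $p$ the $p$-th power of a derivation is a derivation.

\begin{lemma}\label{minimal}
Every minimal prime $P$ of a reduced differential ring $R$ is a differential ideal.
\end{lemma}
\begin{proof}
The localisation $R_P$ is a field, so $P$ is the kernel of the differential homomorphism $R\to R_P$.
\end{proof}

Let $K$ be a differential field, and let $F$ be a differential field generated over $K$ by $x_1,\dots,x_n$. Let $\Theta$ be the free commutative monoid on $\d_1,\dots,\d_m$. By a \emph{derivative} we mean a formal expression $\theta x_i$ with $\theta\in\Theta$. We use the same notation for its value in $F$. If $\theta=\d_1^{e_1}\cdots\d_m^{e_m}$, the \emph{order} of $\theta x_i$ is $e_1+\cdots+e_m$. We rank the derivatives by comparing the tuples
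$$(e_1+\cdots+e_m,\;-e_1,\;e_2,\dots,e_m,\;i)$$
lexicographically. Each derivative has finitely many predecessors. For all $j$ we have $u<\d_ju$, and $u<v$ if and only if $\d_ju<\d_jv$. The choice of the second entry gives one further property:
\begin{equation}\label{revlex}
\text{if $v<\d_1u$ and $\ord v=\ord \d_1u$, then $v=\d_1v'$ for some $v'<u$.}
\end{equation}

Since $\d_jK\subseteq K$, the derivations act on $\Omega_{F/K}$ by the commuting additive maps
$$\d_j(a\,db)=(\d_ja)\,db+a\,d(\d_jb).$$

\begin{definition}
A derivative $u$ is \emph{principal} if $du$ lies in the span of the $dv$ with $v<u$. Otherwise it is \emph{parametric}. We write $Y$ for the set of parametric derivatives, and $Y_{\leq s}$ and $Y_{>s}$ for the sets of those of order at most $s$ and greater than $s$.
\end{definition}

\begin{lemma}\label{dickson} \
\begin{enumerate}
\item If $F/K$ is separable, then the family $Y$ is algebraically independent over $K$.
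\item There is a finite set $U$ of derivatives such that the principal derivatives are exactly the $\theta u$ with $\theta\in\Theta$ and $u\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The differentials of the parametric derivatives are linearly independent by definition, so (1) follows from Fact~\ref{differentials}(3). Applying $\d_j$ to a relation $du=\sum_{v<u}a_v\,dv$ shows that $\d_ju$ is principal whenever $u$ is. Now (2) follows from Dickson's lemma.
\end{proof}

\section{Polynomial presentations}\label{presentation}

Throughout this section $K$, $R$ and $A$ are as in Theorem A. We fix differential generators $x_1,\dots,x_n$ of $R$ over $K$ and put $F=\Frac R$.

Let $\D$ be the $C_K$-vector space with basis the symbols $\d_1,\dots,\d_m$. Its elements act as commuting derivations on every differential $K$-algebra. Replacing $\d_1,\dots,\d_m$ by another basis of $\D$ does not change the constants, differential ideals, differential subalgebras or differential homomorphisms of such algebras.

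Let $M_s\subseteq\Omega_{F/K}$ be the span of the $du$ with $\ord u\leq s$, with $M_{-1}=0$. These spaces do not depend on the basis of $\D$. Put
$$G=\bigoplus_{s\geq 0}G_s,\qquad G_s=M_s/M_{s-1}.$$
Each $\d\in\D$ induces $F$-linear maps $G_s\to G_{s+1}$. This makes $G$ a graded module over the polynomial ring $F[X_1,\dots,X_m]$, with $X_j$ acting as $\d_j$. It is generated by the classes of $dx_1,\dots,dx_n$.

\begin{definition}
An element $\d\in\D$ is \emph{regular for $R$} (with the chosen generators) if the map $G_s\to G_{s+1}$ that it induces is injective for all sufficiently large $s$.
\end{definition}

The aim of the section is the following presentation.

\begin{proposition}\label{polynomial}
Suppose $\d_1$ is regular for $R$. Then there are a differentially finitely generated $K$-algebra $R'$ with $R\subseteq R'\subseteq F$, a finitely generated $K$-subalgebra $B$ of $R'$ containing $A$, and a subset $Z$ of $R'$, such that
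\begin{enumerate}
\item the family $(\d_1^iz)_{z\in Z,\,i\geq 0}$ is algebraically independent over $B$ and generates $R'$ as a $B$-algebra;
\item $\d_1B\subseteq B[Z]$.
\end{enumerate}
\end{proposition}

The set $Z$ may be infinite or empty. Before proving the proposition, we check that regular elements exist and that they preserve parametric derivatives of large order.

\begin{lemma}\label{generic}
If $C_K$ is infinite and $\D_0$ is a proper subspace of $\D$, then some element of $\D\setminus\D_0$ is regular for $R$.
\end{lemma}
\begin{proof}
Identify $\D$ with the space of linear forms in $X_1,\dots,X_m$ with coefficients in $C_K$. The module $G$ has finitely many associated primes, and they are homogeneous. Each of them other than $(X_1,\dots,X_m)$ meets $\D$ in a proper subspace. Since $C_K$ is infinite, we can choose $\d$ outside these subspaces and outside $\D_0$.

An associated prime of the kernel of $\d$ on $G$ is an associated prime of $G$ containing $\d$, so it equals $(X_1,\dots,X_m)$. The kernel is therefore finite-dimensional over $F$, and it vanishes in large degrees.
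\end{proof}

\begin{lemma}\label{chains}
Suppose $\d_1:G_s\to G_{s+1}$ is injective. If $y$ is parametric of order $s$, then $\d_1y$ is parametric.
\end{lemma}
\begin{proof}
Suppose $\d_1y$ is principal. By \eqref{revlex}, there are $a_v\in F$ such that
$$d(\d_1y)\equiv\sum_v a_v\,d(\d_1v)\pmod{M_s},$$
where $v$ ranges over the derivatives of order $s$ with $v<y$. So $\d_1$ kills the class of $dy-\sum_v a_v\,dv$ in $G_s$. By injectivity, this differential lies in $M_{s-1}$. Hence $y$ is principal, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{polynomial}]
Let $U$ be as in Lemma~\ref{dickson}. By Fact~\ref{differentials}(1), each $u\in U$ is a polynomial in derivatives of lower rank with coefficients in $K[F^p]$. As $U$ is finite, there is a finite set $c\subseteq F^p$ such that all these coefficients lie in $K[c]$. The elements of $c$ are constants. Hence $K[c]$ and $R':=R[c]$ are differential subalgebras of $F$, and $R'$ is differentially finitely generated.

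Applying $\theta\in\Theta$ to the expression for $u$ shows that $\theta u$ is a polynomial over $K[c]$ in derivatives of rank lower than $\theta u$. By induction on the rank we obtain
\begin{equation}\label{triangular}
w\in K[c][\,y\in Y: y\leq w\,]\quad\text{for every derivative }w.
\end{equation}
In particular $R'=K[c][Y]$.

The numbers
$$t(s)=\trdeg\big(K(c,Y_{\leq s})/K(Y_{\leq s})\big)$$
are finite and nonincreasing in $s$. Choose $s$ so large that
\begin{itemize}
\item $t(s')=t(s)$ for all $s'\geq s$;
\item $\d_1:G_{s'}\to G_{s'+1}$ is injective for all $s'\geq s$;
\item $A\subseteq K[c][Y_{\leq s}]$.
\end{itemize}
Set $B=K[c][Y_{\leq s}]$. By Lemma~\ref{dickson}(1), for $s'\geq s$ we have
$$\trdeg\big(K(c,Y_{\leq s'})/K(c,Y_{\leq s})\big)=|Y_{\leq s'}|-|Y_{\leq s}|+t(s')-t(s)=|Y_{\leq s'}|-|Y_{\leq s}|.$$
Thus $Y_{>s}$ is algebraically independent over $B$, and $R'=B[Y_{>s}]$.

By Lemma~\ref{chains}, $\d_1$ maps $Y_{>s}$ into itself. It does so injectively and raises the order. Hence, putting $Z=Y_{>s}\setminus\d_1Y_{>s}$, every element of $Y_{>s}$ is $\d_1^iz$ for a unique $z\in Z$ and a unique $i\geq 0$. This proves (1). Finally, $Z$ contains all parametric derivatives of order $s+1$, while $\d_1B\subseteq K[c][Y_{\leq s+1}]$ by \eqref{triangular}. This proves (2).
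\end{proof}

\section{Periodic specialisations}\label{periodic}

In this section we prove Theorem A. We keep its hypotheses on $K$.

\begin{definition}
Let $R$ be a differential $K$-algebra. An element $\d\in\D$ is \emph{periodic on $R$} if there are $k\geq 1$ and constants $\gamma_0,\dots,\gamma_{k-1}\in R$ such that the derivation
$$\d^{p^k}-\sum_{j<k}\gamma_j\d^{p^j}$$
vanishes on $R$.
\end{definition}

\begin{lemma}\label{finite}
Let $R$ be a differentially finitely generated $K$-algebra. If $\D$ has a basis whose elements are periodic on $R$, then $R$ is a finitely generated $K$-algebra.
\end{lemma}
\begin{proof}
We may assume that the basis is $\d_1,\dots,\d_m$. Each $\d_j$ satisfies on $R$ a monic polynomial, of degree $q_j$ say, whose coefficients are constants. Let $x_1,\dots,x_n$ be differential generators. Then $R$ is generated as a $K$-algebra by these coefficients together with the $\d_1^{e_1}\cdots\d_m^{e_m}x_i$ for which $e_j<q_j$ for all $j$.
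\end{proof}

The next proposition makes one more derivation periodic.

\begin{proposition}\label{onestep}
Let $R$ and $A$ be as in Theorem A, and let $\d\in\D$ be nonzero and regular for $R$. Then there are a differentially finitely generated $K$-algebra $R_1$ and a differential $K$-homomorphism $\phi:R\to R_1$ such that
\begin{enumerate}
\item $R_1$ is a domain and $\Frac R_1$ is separable over $K$;
\item $\phi$ is injective on $A$;
\item $\d$ is periodic on $R_1$, and so is every element of $\D$ which is periodic on $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
After changing the basis of $\D$ we may assume $\d=\d_1$. Let $F=\Frac R$, and take $R'$, $B$ and $Z$ from Proposition~\ref{polynomial}. Since $[K:C_K]$ is finite, $B$ is generated as a $C_K$-algebra by a finite tuple $b=(b_1,\dots,b_N)$. Consider the vectors
$$w_j=(\d^{p^j}b_1,\dots,\d^{p^j}b_N)\in F^N,\qquad j\geq 0.$$
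As $F^N$ is finite-dimensional, we can choose $k\geq 1$ with
\begin{equation}\label{span}
w_k\in Fw_0+\cdots+Fw_{k-1}.
\end{equation}
Put
$$S=B[\,\d^iz: z\in Z,\ 0\leq i<p^k\,].$$
From $\d B\subseteq B[Z]$ we get, by induction on $r$, that $\d^rB\subseteq B[\,\d^iz:z\in Z,\ i<r\,]$. Therefore $w_0,\dots,w_k$ all lie in $S^N$.

Let $T=R'[\gamma_0,\dots,\gamma_{k-1}]$, where the $\gamma_j$ are indeterminates which we declare to be constants. The operator
$$\partial=\d^{p^k}-\sum_{j<k}\gamma_j\d^{p^j}$$
is a derivation of $T$. It commutes with $\d_1,\dots,\d_m$, so the ideal $I$ generated by $\partial(T)$ is a differential ideal. We now compute $T/I$.

Write $\gamma=(\gamma_0,\dots,\gamma_{k-1})$. The derivation $\partial$ vanishes on $C_K[\gamma]$, and $T$ is generated over $C_K[\gamma]$ by the $b_l$ and the $\d^iz$. Hence $I$ is generated by the elements
\begin{equation}\label{tails}
\partial(\d^iz)=\d^{p^k+i}z-\sum_{j<k}\gamma_j\,\d^{p^j+i}z,\qquad z\in Z,\ i\geq 0,
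\end{equation}
together with the $N$ entries of
\begin{equation}\label{heads}
\partial b=w_k-\sum_{j<k}\gamma_jw_j.
\end{equation}
The ring $T$ is a polynomial ring over $S[\gamma]$ in the variables $\d^{p^k+i}z$. The elements \eqref{tails} arise from these variables by a unitriangular substitution, so they also form a system of polynomial variables for $T$ over $S[\gamma]$. The entries of \eqref{heads} lie in $S[\gamma]$. Consequently
$$T/I\;\cong\;S[\gamma]\Big/\Big(w_k-\sum_{j<k}\gamma_jw_j\Big).$$

Let $E=\Frac S\subseteq F$, and let $T_1$ be the localisation of $T/I$ at the image of $S\setminus\{0\}$. It is a differential $K$-algebra, and as a ring it is the quotient of $E[\gamma]$ by the linear system \eqref{heads}. By \eqref{span} this system has a solution in $F$, hence one in $E$. Therefore $T_1$ is a polynomial ring over $E$. In particular it is a domain containing $S$.

Let $R_1$ be the image of $T$ in $T_1$, and let $\phi:R\to R_1$ be the natural map. The algebra $R_1$ is differentially finitely generated because $T$ is. Its fraction field is purely transcendental over $E$, and $E$ is separable over $K$ because $F$ is. This gives (1). Since $A\subseteq B\subseteq S$, we have (2).

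For (3), note that $\partial$ induces the zero derivation on $R_1$, so $\d$ is periodic on $R_1$. Suppose now that $\d'\in\D$ is periodic on $R$. The derivation witnessing this vanishes on $R$, hence on $F$. It also kills the constants $\gamma_j$. So it vanishes on $T$, and $\d'$ is periodic on the quotient $R_1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume first that $C_K$ is infinite, and put $R_0=R$. We construct differential $K$-homomorphisms
$$R_0\to R_1\to\cdots\to R_m$$
and linearly independent elements $\partial_1,\dots,\partial_m$ of $\D$. Each $R_j$ will satisfy the hypotheses of the theorem, the map $R\to R_j$ will be injective on $A$, and $\partial_1,\dots,\partial_j$ will be periodic on $R_j$.

Given $R_{j-1}$, fix differential generators for it. By Lemma~\ref{generic} there is $\partial_j$ which is regular for $R_{j-1}$ and lies outside the span of $\partial_1,\dots,\partial_{j-1}$. Apply Proposition~\ref{onestep} to $R_{j-1}$, the image of $A$, and $\partial_j$. This produces $R_j$.

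By Lemma~\ref{finite}, $R_m$ is a finitely generated $K$-algebra. So $L=\Frac R_m$ is as required.

\smallskip

Now assume that $C_K$ is finite. Then $K$ is a finite field. Work in an algebraic closure of $F=\Frac R$, and let $\bar K$ be the algebraic closure of $K$ in it. The derivations extend uniquely to the separably algebraic extension $F\bar K$ of $F$. The extended derivations commute and vanish on $\bar K$. Since $\bar K$ is perfect, the first case applies to $\bar K[R]$ and $\bar K[A]$ over $\bar K$. It gives a differential homomorphism $\phi:\bar K[R]\to\bar K(a)$, injective on $\bar K[A]$, where $a$ is a finite tuple.

Choose a finite field $K_1$ with $K\subseteq K_1\subseteq\bar K$ such that $K_1(a)$ contains the first derivatives of the entries of $a$ and the images of the differential generators of $R$. Then $L=K_1(a)$ is a differential field containing $\phi(R)$. It is finitely generated over $K$, and it is separable over $K$ since $K$ is perfect.
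\end{proof}

\begin{remark}\label{needed}
For $m\geq 2$, Theorem A does not extend to arbitrary $K$. Let $K=\Fp\langle a\rangle$, where $a$ is a differential indeterminate, and consider the equation $\d_1u=a$. It has a solution in a purely transcendental extension of $K$: take a differential indeterminate $u$ and identify $a$ with $\d_1u$. We claim that it has no solution in a separable, finitely generated extension.

Let $u$ be a solution in a separable extension $L$ of $K$. Let $\mathcal R=L[\d_1,\dots,\d_m]$ be the ring of linear differential operators, which is a left Ore domain. By separability, the sequence of $\mathcal R$-modules
$$0\to L\otimes_K\Omega_{K/\Fp}\to\Omega_{L/\Fp}\to\Omega_{L/K}\to 0$$
is exact. Its first term is free on $da=\d_1\,du$. If $P\,du=0$ for some nonzero $P\in\mathcal R$, choose nonzero $Q,Q'$ with $Q\d_1=Q'P$. Then $Q\,da=0$, which is impossible. So $\mathcal R\,du$ is free on $du$. It follows that $\Omega_{L/K}$ contains a copy of $\mathcal R/\mathcal R\d_1$, which is infinite-dimensional. Hence $L$ is not finitely generated over $K$.
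\end{remark}

\section{Constrained and existentially closed extensions}\label{closed}

Following \cite[\S III.10]{Kol73}, a finite tuple $\alpha$ is \emph{constrained} over $K$ if $K\langle\alpha\rangle/K$ is separable and there is a differential polynomial $g$ over $K$, with $g(\alpha)\neq 0$, having the following property. Whenever $\beta$ is a differential specialisation of $\alpha$ over $K$ with $g(\beta)\neq0$ and $K\langle\beta\rangle/K$ separable, $\alpha$ is in turn a differential specialisation of $\beta$.

\begin{corollary}
Let $K$ have characteristic $p>0$ and finite degree over $C_K$. If $\alpha$ is constrained over $K$, then $K\langle\alpha\rangle$ is a finitely generated field extension of $K$.
\end{corollary}
\begin{proof}
Apply Theorem A to the differential $K$-algebra generated by $\alpha$ and $1/g(\alpha)$. The image $\beta$ of $\alpha$ in $L$ is a differential specialisation with $g(\beta)\neq 0$, and $K\langle\beta\rangle\subseteq L$ is separable over $K$. Hence $K\langle\alpha\rangle\cong K\langle\beta\rangle$. An intermediate field of a finitely generated field extension is finitely generated.
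\end{proof}

To prove Theorem B we apply Theorem A over the prime field. This is where injectivity on $A$ is needed.

\begin{proof}[Proof of Theorem B]
Write $K=\Fp(a)$ with $a$ a finite tuple, and let $\alpha$ be a solution of the system in an extension $F$ of $K$. Let $R\subseteq F$ be the differential subring generated by $a$, by $\alpha$, by the coefficients of the system, and by the inverses of the values at $\alpha$ of the polynomials occurring in inequations. Since $\Fp$ is perfect, Theorem A applies over $\Fp$ with $A=\Fp[a]$. We obtain a differential homomorphism $\phi:R\to L$, injective on $\Fp[a]$, where $L$ is a finitely generated field.

The restriction of $\phi$ to $\Fp[a]$ extends to a field embedding $\iota:K\to L$. If $e\in K\cap R$, then $qe=r$ for some $q,r\in\Fp[a]$ with $q\neq 0$, and so $\phi(e)=\iota(e)$. This applies to the coefficients of the system and to the $\d_ja_i$. In particular $\iota(\d_ja_i)=\d_j\iota(a_i)$, so $\iota$ is a differential embedding. Identifying $K$ with its image, $\phi(\alpha)$ is a solution of the system in $L$.

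For the last assertion, build a chain $\Fp=K_0\subseteq K_1\subseteq\cdots$ of differential fields, each finitely generated as a field. The fields are countable, so we can arrange that every finite system over any $K_i$ is considered at some stage $j\geq i$. At that stage, if the system has a solution in an extension of $K_j$, use the first assertion to choose $K_{j+1}$ containing a solution. Otherwise put $K_{j+1}=K_j$. A system over $\bigcup_iK_i$ which has a solution in an extension of the union had one in an extension of $K_j$ when it was considered. So the union is existentially closed.
\end{proof}

\section{Reduction modulo $p$ and residual finiteness}\label{residual}

We first record how to pass from characteristic zero to differential \emph{fields} of characteristic $p$.

\begin{lemma}\label{modp}
Let $R$ be a differential domain of characteristic zero which is differentially finitely generated over $\mathbb Z$. For all but finitely many primes $p$, there is a differential homomorphism from $R$ to a differential field of characteristic $p$.
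\end{lemma}
\begin{proof}
Fix differential generators of $R$, and use the notation of Section~\ref{diffprelim} for the extension $\Frac R/\mathbb Q$. By Fact~\ref{differentials}(2), each $u\in U$ satisfies an equation $P_u=0$, where $P_u$ is a polynomial over $\mathbb Z$ in $u$ and derivatives of lower rank. We may choose $P_u$ so that the value $s_u\in R$ of $\partial P_u/\partial u$ is nonzero. Let $h_0=\prod_{u\in U}s_u$, let $s$ bound the orders of the elements of $U$, and let $B$ be the ring generated by $1/h_0$ and all derivatives of order at most $s$.

For $\theta\neq 1$, the equation $\theta P_u=0$ expresses $s_u\,\theta u$ as a polynomial over $\mathbb Z$ in derivatives of rank lower than $\theta u$. By induction on the rank, $R[1/h_0]=B[Y_{>s}]$. The elements of $B$ are algebraic over $\mathbb Q(Y_{\leq s})$, and $Y$ is algebraically independent over $\mathbb Q$. So $R[1/h_0]$ is a polynomial ring over $B$.

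Take $h\in B$ as in Fact~\ref{spread}. For all but finitely many $p$, the differential ring $R[1/h_0][1/h]/(p)$ is a polynomial ring over a nonzero reduced ring, and so is itself nonzero and reduced. By Lemma~\ref{minimal}, the fraction field of its quotient by a minimal prime is a differential field of characteristic $p$.
\end{proof}

\begin{lemma}\label{finitering}
Let $R$ be a differential ring, differentially finitely generated over $\mathbb Z$, which has a differential homomorphism to a field of characteristic $p>0$. Then $R$ has a differential homomorphism to a nonzero finite differential $\Fp$-algebra.
\end{lemma}
\begin{proof}
Apply Theorem A over $\Fp$ to the image of $R$. We obtain a differential homomorphism $\phi:R\to\Fp(a)$, where $a$ is a finite tuple. Choose a nonzero $q\in\Fp[a]$ such that $T=\Fp[a,1/q]$ contains all the $\d_ja_i$ and the images of the differential generators of $R$. Then $T$ is a differential ring containing $\phi(R)$.

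Let $\mathfrak m$ be a maximal ideal of $T$, and let $J$ be the ideal generated by the $p$-th powers of its elements. Being generated by constants, $J$ is differential. It is contained in $\mathfrak m$ and contains a power of $\mathfrak m$. Since $T$ is a finitely generated $\Fp$-algebra, $T/J$ is nonzero and finite.
\end{proof}

\begin{proof}[Proof of Theorem C]
(i) As $R$ is reduced, some minimal prime $P$ omits $g$, and $P$ is differential by Lemma~\ref{minimal}. The domain $(R/P)[1/g]$ is differentially finitely generated over $\mathbb Z$. It has a differential homomorphism to a field of positive characteristic: this is clear if its characteristic is positive, and otherwise it follows from Lemma~\ref{modp}. Now apply Lemma~\ref{finitering}.

\smallskip

(ii) Let $\Gamma$ be generated by $\sigma_1,\dots,\sigma_r$, and let $x_1,\dots,x_n$ be differential generators of $R$ over $K$. Write each $\sigma_j^{\pm1}(x_i)$ as a differential polynomial in $x_1,\dots,x_n$ over $K$. Let $R_0\subseteq R$ be the differential subring generated by the $x_i$ and the finitely many coefficients of these polynomials. Then $R_0$ is reduced, differentially finitely generated over $\mathbb Z$, and stable under $\Gamma$.

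Let $\sigma\in\Gamma$ be nontrivial, so that $\sigma(x_i)\neq x_i$ for some $i$. By (i), there are a finite differential ring $E$ and a differential homomorphism $\phi:R_0\to E$ with $\phi(\sigma(x_i)-x_i)\neq 0$. The set of differential homomorphisms $R_0\to E$ is finite, since each is determined by its values on a finite set. The group $\Gamma$ acts on this set by composition, and $\phi\circ\sigma\neq\phi$. So $\sigma$ has nontrivial image in a finite quotient of $\Gamma$.
\end{proof}

Finally, consistency in characteristic zero is detected by finite-dimensional solutions modulo primes, even for systems that have no finite-dimensional solution in characteristic zero.

\begin{corollary}
Let $f_1,\dots,f_r,g$ be differential polynomials over $\mathbb Z$. The following are equivalent.
\begin{enumerate}
\item The system $f_1=\cdots=f_r=0$, $g\neq 0$ has a solution in a differential field of characteristic zero.
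\item For all but finitely many $p$, it has a solution in a differential field of characteristic $p$ which is finitely generated as a field.
\item For infinitely many $p$, the $f_i$ have a common zero, at which $g$ is a unit, in some nonzero finite differential $\Fp$-algebra.
\end{enumerate}
\end{corollary}
\begin{proof}
$(1)\Rightarrow(2)$ Let $\alpha$ be a solution. Apply Lemma~\ref{modp} to the differential ring generated by $\alpha$ and $1/g(\alpha)$, and then apply Theorem B with $K=\Fp$.

$(2)\Rightarrow(3)$ Apply Lemma~\ref{finitering} to the differential ring generated by a solution $\alpha$ and $1/g(\alpha)$.

$(3)\Rightarrow(1)$ Let $z$ be a new unknown. Every proper differential ideal of a differential $\mathbb Q$-algebra lies in a prime differential ideal. So if (1) fails, the differential ideal generated over $\mathbb Q$ by $f_1,\dots,f_r$ and $zg-1$ contains $1$. The differential ideal that they generate over $\mathbb Z$ then contains a nonzero integer $N$. A zero as in (3) can exist only for the primes dividing $N$.
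\end{proof}

\end{document}
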